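\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\sE}{\mathcal{E}}
\newcommand{\sF}{\mathcal{F}}
\newcommand{\sL}{\mathcal{L}}
\newcommand{\sM}{\mathcal{M}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\fj}{\mathfrak{j}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\ol}{\overline{\lambda}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\ld}{ld}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\dlog}{dlog}
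\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\rk}{rk}

\title{Quasi-projectivity of moduli spaces of stable foliated varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the coarse moduli space of stable foliated surfaces of fixed index and adjoint volume is a quasi-projective scheme. This answers a question of Spicer, Svaldi and Velazquez. The same holds for separated moduli spaces of finite type of stable foliated varieties of any dimension and rank.
\end{abstract}

\maketitle

\section{Introduction}

We prove that the coarse moduli space $\mathsf M^{2,1}_{N,v}$ of stable foliated surfaces of index $N$ and adjoint volume $v$ is a quasi-projective scheme. Spicer, Svaldi and Velazquez \cite{SSV} constructed it as a separated algebraic space of finite type, so what we add is an ample line bundle. They ask in \cite[\S 1.10]{SSV} whether $\mathsf M^{2,1}_{N,v}$ is projective when it is proper. Our answer needs no properness. This matters, because even the closure of this space among all stable foliated surfaces is not known to be of finite type \cite[\S 1.5]{SSV}.

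For varieties without a foliation, the corresponding results are due to Viehweg \cite{Vie}, Koll\'ar \cite{Kol}, Fujino \cite{Fuj} and Kov\'acs--Patakfalvi \cite{KP}. For foliations on a fixed projective space, quasi-projective quotients were obtained by invariant theory in \cite{GK,EM}.

\begin{theorem}\label{thm:surfaces}
For all $N$ and $v$, the space $\mathsf M^{2,1}_{N,v}$, with its possibly non-reduced structure, is a quasi-projective scheme. In particular, it is projective whenever it is proper.
\end{theorem}

The proof works in every dimension and rank. Fix positive integers $a_1,a_2$. We call a triple $(X,\Delta,\sF)$, consisting of a demi-normal projective scheme, a boundary and an integrable distribution, \emph{stable} if $a_1(K_X+\Delta)+a_2K_\sF$ is ample and has non-negative log discrepancies. Precise definitions, including that of a polarized family, are in \S\ref{subsec:notation}. The leaves of $\sF$ need not be algebraic, and neither $(X,\Delta)$ nor $\sF$ has to be semi-log canonical by itself.

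\begin{theorem}\label{thm:moduli}
Let $\sM$ be a separated Deligne--Mumford stack of finite type over $\bC$, with coarse space $M$. Assume that $\sM$ carries a polarized family with stable fibers, and that each isomorphism class of triples occurs over only finitely many points of $M$. Then $M$ is a quasi-projective scheme.
\end{theorem}

In higher rank it is not known in general whether log canonicity is an open condition, see \cite{CS}. We therefore also give a version that does not presuppose a moduli stack.

\begin{theorem}\label{thm:quotient}
Let $(X,\Delta,\sF)\to S$ be a polarized family. There are an open substack $S^\circ\subseteq S$, containing every point with stable fiber, and a morphism $\pi:S^\circ\to Q$ to a quasi-projective scheme, with the following properties. Points of $S^\circ$ with isomorphic triples have the same image, and each fiber of $\pi$ contains only finitely many isomorphism classes of triples.
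\end{theorem}

The same estimate gives a semi-positivity theorem, for which one stable fiber is enough.

\begin{theorem}\label{thm:nef}
If a polarized family $(X,\Delta,\sF)\to S$ over a smooth, connected, projective curve has a stable fiber, then $a_1(K_{X/S}+\Delta)+a_2K_\sF$ is nef on $X$.
\end{theorem}

\begin{remark}
Neither of the two usual approaches applies directly. The semi-positivity theorems behind \cite{Vie,Kol,Fuj,KP} come from Hodge theory, and the lack of a foliated substitute is the obstacle pointed out in \cite[\S 1.10]{SSV}. On the other hand, stable varieties need not be asymptotically Chow semistable, even without a foliation \cite{WX}. They are K-stable \cite{Oda} (see \cite{Pap} for K-stability of adjoint foliated structures), but this does not by itself produce a quotient. We apply invariant theory to a larger Hilbert point, which records Wronskians of sections as well as their products.
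\end{remark}

The main ingredient is the following statement, proved in Section \ref{sec:wronskians}. It uses the bundles $V_k$ and the filtrations defined in \S\ref{subsec:notation}.

\begin{theorem}\label{thm:filtration}
For every polarized family there is a collection of $\sO_S$-linear maps
\[
\Psi:V_{k_1}\otimes\dots\otimes V_{k_j}\to V_k,\qquad j,k_1,\dots,k_j\geq 1,\quad k_1+\dots+k_j<k,
\]
finitely many for each $k$, with the following property. Let $R$ be the graded ring of a stable fiber, and let $\lambda$ be a linearly bounded filtration of $R$ such that
\begin{equation}\label{eq:compatible}
\lambda(\Psi(s_1\otimes\dots\otimes s_j))\geq\lambda(s_1)+\dots+\lambda(s_j)
\end{equation}
for every $\Psi$ and all $s_i\in R_{k_i}$. Then there is a homogeneous non-zero-divisor $h\in R$ such that $\ol(hs)\geq0$ for all homogeneous $s\in R$.
\end{theorem}

The maps $\Psi$ are products of Wronskians taken along $X$ and along $\sF$. For a vector field, such Wronskians are the extactic sections of \cite{Per}. The Wronskian of all monomials of a given degree is a high power of a Jacobian, so errors of lower order disappear in the limit, as in Viehweg's fiber product argument \cite{Vie}. This allows us to replace $\lambda$ by a valuation, to which log canonicity applies.

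\subsection{Notation}\label{subsec:notation}

We work over $\bC$. A base $S$ is a scheme or an algebraic stack of finite type, and its points are $\bC$-points. Let $f:X\to S$ be flat and projective, with fibers of pure dimension $n\geq1$ that are demi-normal, that is, $S_2$ and at most nodal in codimension one.

An open subset of $X$ that is dense in every fiber is schematically dense. It is \emph{big} if its complement has codimension at least two in every fiber. Since $X$ has depth at least two along such a complement, sections of line bundles on $X$ extend uniquely from big open sets. We identify data that agree on a big open set.

As in \cite[\S 2.2]{SSV}, an \emph{integrable distribution} $\sF$ of rank $r$, $1\leq r\leq n$, is given by a line bundle $\sO(K_\sF)$ on a big open set $X^\circ$ and a map $\tau:\Omega^r_{X^\circ/S}\to\sO(K_\sF)$. We require that, on an open set dense in every fiber, $\tau$ is the $r$-th exterior power of a surjection $\Omega^1_{X/S}\to\sE$ onto a vector bundle of rank $r$ whose dual is closed under the Lie bracket.

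A \emph{boundary} $\Delta$ is an effective relative Cartier divisor on $X^\circ$ that contains no singular codimension one point of a fiber. We shrink $X^\circ$ so that its fibers are local complete intersections. Then the natural map $\Omega^n_{X^\circ/S}\to\omega_{X^\circ/S}(\Delta)$ is an integrable distribution of rank $n$. We treat the two distributions together by writing
\[
\tau_i:\Omega^{r_i}_{X^\circ/S}\to\sL_i,\qquad (r_1,\sL_1)=(n,\omega_{X^\circ/S}(\Delta)),\quad (r_2,\sL_2)=(r,\sO(K_\sF)).
\]
These data form a \emph{polarized family} if $\sL_1^{a_1}\otimes\sL_2^{a_2}$ extends to an $f$-ample line bundle $L$ on $X$.

Suppose that $S$ is a point. Let $E$ be a prime divisor on a resolution $Y$ of a component of $X$, and let $e$ generate $L$ at the center of $E$. Set
\begin{equation}\label{eq:ld}
\ld(E):=-\min_{\alpha,\beta}\ \ord_E\frac{\tau_1(\alpha)^{a_1}\tau_2(\beta)^{a_2}}{e},
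\end{equation}
where $\alpha$ and $\beta$ run over the stalks of $\Omega^n_Y(\log E)$ and $\Omega^r_Y(\log E)$ at the generic point of $E$. The triple is \emph{stable} if $\ld(E)\geq0$ for all $E$. If $K_X+\Delta$ and $K_\sF$ are $\bQ$-Cartier, then in terms of the usual discrepancies
\begin{equation}\label{eq:usual}
\ld(E)=a_1\big(a(E,X,\Delta)+1\big)+a_2\big(a(E,\sF)+\varepsilon(E)\big).
\end{equation}
Here $\varepsilon(E)=0$ if $E$ is invariant under the induced foliation of $Y$, and $\varepsilon(E)=1$ otherwise.

Replacing $(a_1,a_2)$ by a multiple does not affect stability. So we always assume that $L$ is very ample on the fibers, that its positive powers have no higher cohomology there, and that the vector bundles $V_k:=f_*L^k$, $k\geq1$, are generated by $V_1$ under multiplication. The \emph{graded ring} of the fiber over $x$ is $R=\bC\oplus\bigoplus_{k\geq1}R_k$, where $R_k=V_k|_x=H^0(X_x,L^k)$. It is reduced.

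A \emph{filtration} of $R$ is a function $\lambda$ from homogeneous elements to $\bR\cup\{\infty\}$ such that $\lambda(0)=\infty$, $\lambda=0$ on $\bC^*$, $\lambda(st)\geq\lambda(s)+\lambda(t)$, and $\lambda(s+t)\geq\min\{\lambda(s),\lambda(t)\}$ when $\deg s=\deg t$. It is \emph{linearly bounded} if $|\lambda(s)|=O(\deg s)$ for $s\neq0$. We put
\[
\ol(s):=\lim_{j\to\infty}\lambda(s^j)/j.
\]

\section{The proof of quasi-projectivity}\label{sec:proof}

In this section we assume Theorem \ref{thm:filtration}. The main step is the weight inequality of Proposition \ref{prop:weight}. The other theorems of the introduction are deduced at the end of the section. Decomposing $S$, we may assume that all fibers have the same Hilbert polynomial $P$. Put $p:=P(1)$ and $m:=a_1(n+1)+a_2(r+1)$.

\begin{notation}\label{not:hilbert}
For local sections $s_j=f_je$ of $L^d$, where $e$ is a local generator, define the \emph{Jacobian}
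\begin{equation}\label{eq:jacobian}
J_i(s_0,\dots,s_{r_i}):=\sum_j(-1)^jf_j\,\tau_i(df_0\wedge\dots\wedge\widehat{df_j}\wedge\dots\wedge df_{r_i})\,e^{r_i+1}.
\end{equation}
It does not depend on $e$, and multiplying all $s_j$ by a section $z$ multiplies it by $z^{r_i+1}$. The product of $a_1$ copies of $J_1$ and $a_2$ copies of $J_2$, in independent variables, is an $\sO_S$-linear map
\[
\Theta:V_d^{\otimes m}\to V_{md+1}.
\]

By an \emph{operation} we mean a multiplication map $V_j\otimes V_k\to V_{j+k}$, the map $\Theta$ for $d=1$, or one of the maps $\Psi$ of Theorem \ref{thm:filtration}. Set $F_1:=V_1$ and, for $k>1$,
\[
F_k:=\bigoplus F_{k_1}\otimes\dots\otimes F_{k_j},
\]
with one summand for each operation $V_{k_1}\otimes\dots\otimes V_{k_j}\to V_k$. Then $F_k$ is a finite direct sum of bundles $V_1^{\otimes j}$ with $j\leq k$. Composing operations gives a surjection $\rho_k:F_k\to V_k$.

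Fix a point $x\in S$, a basis $e_1,\dots,e_p$ of $R_1$ and a vector $\lambda=(\lambda_1,\dots,\lambda_p)\in\bR^p$. Giving $e_i$ the weight $\lambda_i$ grades $F_k|_x$. For $s\in R_k$, let $\lambda(s)$ be the largest $t$ such that $s$ lies in the image of the part of weight at least $t$. By construction this is a filtration of $R$ satisfying \eqref{eq:compatible}.

Write $\|\lambda\|=\max|\lambda_i|$. For $0\neq s\in R_k$ we have $|\lambda(s)|\leq k\|\lambda\|$ and $|\lambda(s)-\lambda'(s)|\leq k\|\lambda-\lambda'\|$. Let $\wt_k(\lambda)$ be the sum of the jumping numbers of the filtration on $R_k$, counted with multiplicity. Equivalently, it is the largest total weight of a set of weight vectors of $F_k|_x$ that maps to a basis of $R_k$.
\end{notation}

\begin{proposition}\label{prop:weight}
There is an integer $q>0$ such that for all sufficiently divisible $k$, every stable fiber, every basis of $R_1$ and every $\lambda\in\bR^p\setminus\{0\}$,
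\[
\frac{\wt_k(\lambda)}{kP(k)}>\frac{1}{qp}\sum_{i=1}^p\lambda_i .
\]
\end{proposition}

We prove the proposition after three lemmas. The first one makes Theorem \ref{thm:filtration} uniform.

\begin{lemma}\label{lem:uniform}
Fix $\lambda\in\bR^p$ and $0<\eta\leq1/2$. There is an integer $k_0$ such that for every positive multiple $k$ of $k_0$, every stable fiber and every basis of $R_1$:
\begin{equation}\label{eq:uniform}
\text{there is a non-zero-divisor $u\in R_c$, with $c\leq\eta k$, such that $\lambda\geq-\eta k$ on $uR_{k-c}$.}
\end{equation}
\end{lemma}

\begin{proof}
Since $R_1$ generates $R$, property \eqref{eq:uniform} passes from $k$ to its multiples by taking powers of $u$.

First fix the fiber and the basis. Let $h\in R_d$ be given by Theorem \ref{thm:filtration}, and choose a positive integer $b\geq d/\eta$. As $\ol(he_i^b)\geq0$, there is a $j>0$ with $\lambda((he_i^b)^j)\geq-\eta bj/2$ for all $i$. Let $l>p$. A monomial of degree $bjl$ in the $e_i$ is divisible by a product of $l-p$ factors of the form $e_i^{bj}$. After multiplication by $u:=h^{jl}$, it is therefore a product of $l-p$ factors of the form $(he_i^b)^j$ and of an element whose degree is independent of $l$. Hence
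\[
\lambda\geq-\eta bjl/2-O(1)\quad\text{on }uR_{bjl}.
\]
For large $l$ this gives \eqref{eq:uniform}, with $c=djl$ and $k=(b+d)jl$.

Now let $T'$ be an affine scheme of finite type surjecting onto the frame bundle of $V_1$. By Chevalley's theorem, the set $C_k\subseteq T'(\bC)$ where \eqref{eq:uniform} holds is constructible. We have just shown that the sets $C_k$ cover the points with stable fiber.

The remaining points form a countable union of constructible sets. To see this, descend the family over $T'$ to a countable algebraically closed field $K\subset\bC$. Suppose that $\ld(E)<0$ for a divisor $E$ over the fiber at $x$. The point $x$, the model $Y$, the divisor $E$ and bases of the logarithmic forms along $E$ are defined over a finitely generated $K$-algebra $\Lambda\subset\bC$. After inverting an element of $\Lambda$, the orders in \eqref{eq:ld} are the same at all $\bC$-points of the $K$-scheme $\Spec\Lambda$. Their image in $T'(\bC)$ is a constructible set defined over $K$, which contains $x$ and has no stable fiber. There are only countably many constructible sets defined over $K$.

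Thus $T'(\bC)$ is covered by the $C_k$ together with countably many constructible sets without stable fibers. Such a cover has a finite subcover. This follows by Noetherian induction, because a complex variety is not a countable union of proper closed subsets. Take for $k_0$ the product of the indices $k$ in a finite subcover.
\end{proof}

The next two lemmas show that the kernel of $\rho_k$ almost determines the triple. The first is \cite[Proposition 4.5]{ADK}. We recall its proof, since we also need it over non-closed fields.

\begin{lemma}\label{lem:normalization}
Let $A$ be the local ring at a codimension one point of a reduced scheme of finite type and pure dimension $n$ over a field $K$ of characteristic zero. Let $B$ be its normalization. Every $A$-linear map $\tau:\Omega^r_{A/K}\to A$, extended to the total ring of fractions, sends $\Omega^r_{B/K}$ into $B$.
\end{lemma}

\begin{proof}
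Let $z_1\in B$ be a uniformizer at a maximal ideal of $B$, and let $z_2,\dots,z_n\in A$ lift a transcendence basis of the residue field of $A$. The $dz_j$ form a basis of $\Omega^1_{B/K}$ at that ideal. For $i_1<\dots<i_r$, the map $z\mapsto\tau(dz\wedge dz_{i_2}\wedge\dots\wedge dz_{i_r})$ is a derivation of $A$. It preserves the minimal primes of $A$, and hence preserves $B$ by Seidenberg's theorem \cite{Sei}. Evaluate it at $z_{i_1}$.
\end{proof}

\begin{lemma}\label{lem:finite}
Let $k$ be large. Among the fibers equipped with a basis of $R_1$, those with a given kernel of $\rho_k$ fall into finitely many isomorphism classes of triples.
\end{lemma}

\begin{proof}
Take $k>m$ so large that every fiber $X\subseteq\bP^{p-1}$ is cut out by forms of degree $k$. The bundle $F_k$ has a summand $V_1^{\otimes k}$ on which $\rho_k$ is multiplication, so the kernel determines $X$ and $L$. It also has a summand on which $\rho_k$ is $\Theta$ times a product of $k-m-1$ linear forms, so the kernel determines $\Theta:R_1^{\otimes m}\to R_{m+1}$. As $L$ is very ample, $\Theta$ determines the $L$-valued tensor $\tau_1^{\otimes a_1}\otimes\tau_2^{\otimes a_2}$ at the generic points of $X$.

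By Lemma \ref{lem:normalization}, the divisor $D_i$ of $\tau_i$ on the normalization of $X$ is effective. The tensor determines $a_1D_1+a_2D_2$, which leaves finitely many choices for $(D_1,D_2)$. Fix one of them. This fixes $\Delta$, because $D_1$ is the sum of the conductor and the pull-back of $\Delta$.

Let $(\sL_2,\tau_2)$ and $(\sL_2',\tau_2')$ be two distributions with these data. Then $\tau_2'=\sigma\tau_2$ for a rational isomorphism $\sigma:\sL_2\dashrightarrow\sL_2'$. In codimension one, $\sigma$ is an isomorphism on the normalization, and $\sigma^{a_2}$ is an isomorphism on $X$. So $(\sL_2',\tau_2')$ is determined by an $a_2$-torsion class in $B^*/A^*$ at each of the finitely many generic points of the double locus. Here $(A,\mathfrak m)$ is the local ring and $B$ its normalization. For a node, $B^*/A^*=(B/\mathfrak m)^*/(A/\mathfrak m)^*$ is the group of points of a one-dimensional torus over $A/\mathfrak m$. Its $a_2$-torsion is finite.
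\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:weight}]
We may assume that $\|\lambda\|=1$. Fix $0<\eta\leq 1/2$, and apply Lemma \ref{lem:uniform} to each member of a finite $\eta$-net in the unit sphere. For sufficiently divisible $k$, and for every stable fiber, basis and $\lambda$, we obtain a non-zero-divisor $u\in R_c$ with $c\leq\eta k$ and $\lambda\geq-2\eta k$ on $uR_{k-c}$.

Put $\lambda^+:=\max\{0,\lambda_1,\dots,\lambda_p\}$. We have three lower bounds in degree $2k$.
\begin{enumerate}
\item On all of $R_{2k}$ we have $\lambda\geq-2k$.
\item On $u^2R_{2k-2c}$, which has dimension $P(2k-2c)$, we have $\lambda\geq-4\eta k$.
\item If $\lambda^+=\lambda_i>0$, then $\lambda\geq k\lambda^+-2\eta k$ on $e_i^kuR_{k-c}$. Restricting to a component on which $e_i\neq0$ shows that this space has dimension at least $\binom{k-c+n}{n}\geq(k/2)^n/n!$.
\end{enumerate}
Adding up the resulting bounds for the jumping numbers gives
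\[
\wt_{2k}(\lambda)\geq\frac{(k/2)^n}{n!}\,k\lambda^+-4\eta kP(2k)-2k\big(P(2k)-P(2k-2c)\big).
\]
Hence there are constants $\gamma,\gamma'>0$, depending only on $P$, such that
\[
\frac{\wt_{2k}(\lambda)}{2kP(2k)}\geq\gamma\lambda^+-\gamma'\eta .
\]
Choose $q>1/\gamma$. The continuous function $\gamma\lambda^+-\frac1{qp}\sum\lambda_i$ is positive on the unit sphere. Indeed, it is at least $(\gamma-1/q)\lambda^+$, and $\sum\lambda_i<0$ if $\lambda^+=0$. It remains to choose $\eta$ so that $\gamma'\eta$ is smaller than the minimum of this function.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:quotient}]
Choose $q$ and $k$ as in Proposition \ref{prop:weight} and Lemma \ref{lem:finite}. Let $T\to S$ be the frame bundle of $V_1$, with group $G=\mathrm{GL}_p$. The bundle $F_k$ is associated to a representation $\mathbb F$ of $G$. So $\rho_k$ defines an equivariant morphism from $T$ to the Grassmannian $\mathrm{Gr}$ of $P(k)$-dimensional quotients of $\mathbb F$. Consider on $\mathrm{Gr}$ the ample linearized line bundle
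\[
\mathcal A:=\sO_{\mathrm{Gr}}(qp)\otimes(\det\bC^p)^{-kP(k)}.
\]

A one-parameter subgroup of $G$ is diagonal in some basis, with weights $\lambda$. At the point of $\mathrm{Gr}$ given by a fiber, the largest weight of a non-vanishing Pl\"ucker coordinate is $\wt_k(\lambda)$. The Hilbert--Mumford weight for $\mathcal A$ is therefore
\[
qp\,\wt_k(\lambda)-kP(k)\sum\lambda_i .
\]
For a stable fiber this is positive whenever $\lambda\neq0$, by Proposition \ref{prop:weight}. By \cite[Theorem 2.1]{MFK}, stable fibers map to the properly stable locus $\mathrm{Gr}^s$. By \cite[Theorem 1.10]{MFK}, this locus has a quasi-projective geometric quotient $Q$, and a power of $\mathcal A$ descends to an ample line bundle on $Q$.

The preimage of $\mathrm{Gr}^s$ in $T$ descends to an open substack $S^\circ\subseteq S$, with a morphism $\pi:S^\circ\to Q$. Isomorphic triples give the same $G$-orbit, because the operations are given by intrinsic formulas (see \eqref{eq:jacobian} and \eqref{eq:psi}). Each orbit comes from finitely many isomorphism classes, by Lemma \ref{lem:finite}.
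\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:moduli}]
Apply Theorem \ref{thm:quotient} with $S=\sM$. Then $S^\circ=\sM$, and $\pi$ factors through a quasi-finite separated morphism $M\to Q$. Such a morphism is quasi-affine, by Zariski's main theorem for algebraic spaces \cite[II.6.15]{Knu}. Hence $M$ is a quasi-projective scheme. More precisely, a power of $(\det V_k)^{qp}\otimes(\det V_1)^{-kP(k)}$ descends to an ample line bundle on $M$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:surfaces}]
By \cite[Theorem 1.2]{SSV} and the separatedness theorem of that paper, $\mathsf M^{2,1}_{N,v}$ is the coarse space of a separated Deligne--Mumford stack of finite type. The stack parametrizes families $(X,\Delta,\sF)\to S$ with $n=2$, $r=1$ and reduced boundary \cite[\S 1.2]{SSV}. In these families $K_{X/S}+\Delta$ and $K_\sF$ are $\bQ$-Cartier, $K_\sF+\epsilon(K_{X/S}+\Delta)$ is relatively ample for small $\epsilon>0$, and on each fiber both the pair and the distribution are semi-log canonical.

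Using an atlas of finite type, we can thus choose $a_1,a_2$ so that the universal family is polarized. Semi-log canonicity makes both terms of \eqref{eq:usual} non-negative, so its fibers are stable. Theorem \ref{thm:moduli} applies.
\end{proof}

For Theorem \ref{thm:nef} we restrict a Harder--Narasimhan filtration to one fiber, as is done for Fano varieties in \cite{CP,XZ}.

\begin{proof}[Proof of Theorem \ref{thm:nef}]
Let $g$ be the genus of $S$, and let the fiber $X_x$ be stable. Choose a basis of $V_1|_x$ adapted to the Harder--Narasimhan filtration of $V_1$, and let $\lambda_i$ be the corresponding slopes. Tensor products of semistable bundles are semistable in characteristic zero. So the weight filtration of $F_k|_x$ is the fiber of the Harder--Narasimhan filtration of $F_k$. In particular, all slopes of $V_k$ are at least $-k\|\lambda\|$.

Fix $\eta$, and take $k$ and $c$ as in Lemma \ref{lem:uniform}. Let $V'\subseteq V_k$ be the image of the part of $F_k$ with slopes at least $-\eta k$. Then all slopes of $V'$ are at least $-\eta k$, and $\rk V'\geq P(k-c)$.

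If all slopes of a bundle $\sE$ are at least $-t$, where $t\geq0$, then twisting by an effective divisor of degree $\lfloor t\rfloor+2g$ kills $H^1$. Hence $h^1(\sE)\leq(t+2g)\rk\sE$. Applying this to $V'$ and to $V_k/V'$ modulo torsion gives
\begin{equation}\label{eq:h1}
h^1(S,V_k)\leq(\eta k+2g)P(k)+(k\|\lambda\|+2g)\big(P(k)-P(k-c)\big)\leq\gamma\eta k^{n+1}+O(k^n),
\end{equation}
with $\gamma$ independent of $\eta$.

Let $Z$ be an irreducible component of $X$. Recall the functions
\[
\widehat h^i(Z,D)=\limsup_k\ (n+1)!\,h^i(Z,kD)/k^{n+1},
\]
which are homogeneous and continuous in $D$ \cite{Kur}. For large $k$, the sheaf $f_*(L^k|_Z)$ is a quotient of $V_k$, and the higher direct images of $L^k|_Z$ vanish. Also, $h^1$ on $S$ does not increase under twisting by an effective divisor. As $\eta$ is arbitrary, \eqref{eq:h1} yields
\[
\widehat h^i(Z,L+tX_x)=0\qquad\text{for all }i>0,\ t\geq0 .
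\]
Let $H$ be a very ample multiple of $L+jX_x$, with $j\gg0$. For rational $t>0$ and small $\epsilon\geq0$, the class $L+tX_x-\epsilon H$ is a positive multiple of some $L+t'X_x$ with $t'\geq0$. So its higher $\widehat h^i$ vanish. By \cite[Theorem 4.1]{dFKL}, this vanishing for all small $\epsilon$ implies that $(L+tX_x)|_Z$ is ample. Letting $t\to0$ shows that $L$ is nef.
\end{proof}

\section{Wronskians and filtrations for stable triples}\label{sec:wronskians}

It remains to prove Theorem \ref{thm:filtration}. We first construct the maps $\Psi$.

\begin{notation}\label{not:wronskian}
Let $\fj_i\subseteq\sO_{X^\circ}$ be the ideal for which $\fj_i\sL_i$ is the image of $\tau_i$. Put $\fj:=\fj_1\fj_2$, and let $U\subseteq X^\circ$ be the complement of its zero set. Then $U$ is dense in every fiber. For $\ell\geq1$ put
\[
N_i:=\binom{\ell+r_i}{r_i},\qquad\kappa_i:=\binom{\ell+r_i}{r_i+1}=\frac{\ell N_i}{r_i+1},\qquad\kappa:=\kappa_1\kappa_2 .
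\]
Note that $\ell=o(\kappa)$ as $\ell\to\infty$.

Locally on $U$, choose functions $y_1,\dots,y_{r_i}$ such that $g:=\tau_i(dy_1\wedge\dots\wedge dy_{r_i})$ generates $\sL_i$. Define $\sO_S$-linear derivations by
\[
\partial_jz:=\tau_i(dy_1\wedge\dots\wedge dz\wedge\dots\wedge dy_{r_i})/g,
\]
with $dz$ in the $j$-th place. They commute, by integrability. The \emph{Wronskian of order $\ell$} of $N_i$ local sections $s_j=f_je$ of $L^d$ is
\[
W_{i,\ell}(s_1,\dots,s_{N_i}):=\det\big(\partial^\alpha f_j\big)_{|\alpha|\leq\ell,\ j\leq N_i}\ g^{\kappa_i}e^{N_i}.
\]

This is a well defined section of $\sL_i^{\kappa_i}\otimes L^{dN_i}$ over $U$. It suffices to check this on the schematically dense open set where $\tau_i$ is an exterior power. Multiplying all $f_j$ by $z$ multiplies the determinant by $z^{N_i}$, by the Leibniz rule. Changing the $y_j$ transforms the $\partial_j$ by an invertible matrix $\Gamma$, and divides $g$ by $\det\Gamma$. The rows of $(\partial^\alpha f_j)$ are then transformed by a block triangular matrix with diagonal blocks $\mathrm{Sym}^j\Gamma$, $0\leq j\leq\ell$. Its determinant is $(\det\Gamma)^{\kappa_i}$, as required.
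\end{notation}

\begin{lemma}\label{lem:monomials}
On a fiber, let $s_0,\dots,s_{r_i}\in R_d$. The Wronskian $W_{i,\ell}$ of the $N_i$ monomials of degree $\ell$ in the $s_j$ is a non-zero constant times $J_i(s_0,\dots,s_{r_i})^{\kappa_i}$.
\end{lemma}

\begin{proof}
We compare the values at a point of $U$. Both sides are polynomial in the $s_j$, so we may assume that $s_0$ does not vanish there. Subtracting multiples of $s_0$ from the other $s_j$ changes neither side. So we may also assume that the functions $z_j=s_j/s_0$, $j\geq1$, vanish at the point. The matrix $(\partial^\alpha z^\beta)_{|\alpha|,|\beta|\leq\ell}$ is then block triangular at the point. Up to factorials, its diagonal blocks are the symmetric powers of $(\partial_jz_l)$. Its determinant is therefore $\pm\prod_\alpha\alpha!\cdot\det(\partial_jz_l)^{\kappa_i}$. Finally, $J_i=\det(\partial_jz_l)\,g\,s_0^{r_i+1}$ and $\ell N_i=(r_i+1)\kappa_i$.
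\end{proof}

A priori, Wronskians may have poles outside $U$. The next lemma bounds their order linearly in $\ell$, also over a non-reduced base.

\begin{lemma}\label{lem:poles}
There is an integer $C>0$, independent of $\ell$, such that $\fj^{C\ell}W$ extends from $U$ to $X^\circ$ for every finite product $W$ of Wronskians of order $\ell$ of local sections of the bundles $V_d$.
\end{lemma}

\begin{proof}
\emph{Reduction to a one-dimensional local ring.} By quasi-compactness and uniqueness of extensions, we may replace $S$ and $X^\circ$ by affine charts $\Spec\Lambda$ and $\Spec A$ on which $L$ and the $\sL_i$ are trivial. We may also assume that some $h\in\fj$ is a non-zero-divisor on every fiber. Then $W\in A[1/h]$, and $A[1/h]/A=\varinjlim A/h^j$ is flat over $\Lambda$.

By primary decomposition, $\Lambda$ embeds in a finite product of Artinian local rings that are localizations of quotients of $\Lambda$. By flatness, membership in $A$ can be tested after base change to these rings. So we may assume that $(\Lambda,\fn)$ is Artinian local, with $\fn^b=0$ and with a coefficient field $K$.

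Now $A$ is $S_2$, so it is enough to work at its finitely many height one primes containing $\fj$. After localizing at one of them, $A$ has dimension one and a power of $\fj$ lies in $hA$. It suffices to prove that $h^{C\ell}W\in A$ for some $C$.

\emph{A scale of subrings.} Put $A':=A[1/h]$ and $A_0':=A'/\fn A'$. The ring $A_0'$ is a finite product of fields, and is formally smooth over $K$. So it lifts to $A'$, and flatness gives $A'\cong A_0'\otimes_K\Lambda$. Let $B\subset A_0'$ be the normalization of $A/\fn A$, and let $x\in B$ be the reduction of $h$. For $t\geq0$ define
\[
B_t:=\sum_{j\geq0}x^{-jt}B\otimes_K\fn^j\subset A'.
\]
These are increasing subrings with union $B+\fn A'$, and $B_t\subseteq x^{-bt}B_0$. An element of $B_t$ is a unit if its reduction is a unit of $B$. Since $A$ is a localization of a finitely generated $\Lambda$-algebra, for large $t_0$ we have $A\subseteq B_{t_0}$, and $h/x$ is a unit of $B_{t_0}$.

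\emph{The effect of differentiation.} By Lemma \ref{lem:normalization}, the reduction of $\tau_i$ maps $\Omega^{r_i}_{B/K}$ onto an ideal of $B$. As $B$ is semilocal and regular of dimension one, and $K$ is infinite, we can choose $y_1,\dots,y_{r_i}\in B$ such that the reduction of $g=\tau_i(dy_1\wedge\dots\wedge dy_{r_i})$ generates this ideal. We compute $W_{i,\ell}$ in $A'$ using these functions.

The reductions of the $\partial_j$ preserve $B$. Since $\Omega^1_{B/K}$ is a finite $B$-module, after enlarging $t_0$ we have, for both values of $i$,
\[
g\in B_{t_0},\qquad\partial_j(B)\subseteq B+x^{-t_0}B\otimes\fn .
\]
The Leibniz rule now gives $\partial_j(B_t)\subseteq B_{t+1}$ for $t\geq t_0$. So all entries $\partial^\alpha f_j$ lie in the ring $B_{t_0+\ell}$, and
\[
W\in B_{t_0+\ell}\subseteq x^{-b(t_0+\ell)}B_{t_0}=h^{-b(t_0+\ell)}B_{t_0}.
\]
Finally, $B_{t_0}$ is a finite $A$-module, because it has a finite filtration with quotients $x^{-jt_0}B\otimes\fn^j/\fn^{j+1}$. Hence a fixed power of $h$ multiplies $B_{t_0}$ into $A$, which proves the lemma.
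\end{proof}

For $\ell,d\geq1$ consider the following product, in independent variables:
\begin{equation}\label{eq:psi}
\Psi_{\ell,d}:=\Theta^{\otimes C\ell}\cdot W_{1,\ell}^{\otimes a_1\kappa_2}\cdot W_{2,\ell}^{\otimes a_2\kappa_1}:\quad V_1^{\otimes mC\ell}\otimes V_d^{\otimes m\kappa/\ell}\longrightarrow V_{(m+1)C\ell+dm\kappa/\ell+\kappa}.
\end{equation}
The factors $\Theta$ take their arguments in $V_1$. The Wronskians take theirs in $V_d$, and there are $a_1\kappa_2N_1+a_2\kappa_1N_2=m\kappa/\ell$ of these arguments. The Wronskians also contribute $\sL_1^{a_1\kappa}\otimes\sL_2^{a_2\kappa}=L^\kappa$ to the target. By \eqref{eq:jacobian}, the values of $\Theta$ lie in $\fj L^{m+1}$. So the product extends to $X^\circ$ by Lemma \ref{lem:poles}, and then to $X$. These are the maps $\Psi$ of Theorem \ref{thm:filtration}.

We need one more lemma, which extends the stability condition from divisors to real valuations. It uses the approximation by monomial valuations of \cite{JM}, and it measures forms in the manner of \cite{Tem}. For a tuple $g=(g_1,\dots,g_j)$ of non-zero rational functions, write $\dlog g:=\frac{dg_1}{g_1}\wedge\dots\wedge\frac{dg_j}{g_j}$.

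\begin{lemma}\label{lem:valuation}
Let $Z$ be a component of a stable fiber, $w$ a real valuation of $\bC(Z)$ that is trivial on $\bC$, and $e$ a generator of $L$ at the center of $w$. Put $\theta(\alpha,\beta):=\tau_1(\alpha)^{a_1}\tau_2(\beta)^{a_2}/e$. If
\[
w\big(\theta(\dlog g,\dlog g')\big)\geq\delta
\]
for all $n$-tuples $g$ and $r$-tuples $g'$ in $\bC(Z)^*$, then $\delta\leq0$.
\end{lemma}

\begin{proof}
Suppose that $\delta>0$, and fix $\eta>0$ with $(a_1+ra_2)\eta<\delta$. Apply the hypothesis with a fixed $g'$ such that $\tau_2(\dlog g')\neq0$. Since $a_1>0$, it shows that $w(\dlog g/\alpha_0)$ is bounded below as $g$ varies, where $\alpha_0$ is a fixed non-zero rational $n$-form. So we can choose $g$ with $\dlog g\neq0$ and
\begin{equation}\label{eq:almost}
w(\dlog g''/\dlog g)>-\eta\qquad\text{for all $n$-tuples $g''$.}
\end{equation}
For $I\subseteq\{1,\dots,n\}$ of size $r$, put $\theta_I:=\theta(\dlog g,\dlog g_I)$. These functions are not all zero.

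Take a projective resolution $Y\to Z$ on which the divisors of the $g_j$ and of the non-zero $\theta_I$ are supported on a simple normal crossing divisor $D$. Let $y\in Y$ be the center of $w$, and let $x_1,\dots,x_l$ be equations of the components of $D$ through $y$. We have $l\geq1$, because $w(\theta_I)>0$. Choose units $x_{l+1},\dots,x_n\in\sO_{Y,y}$ such that the forms $dx_j/x_j$ are a basis of $\Omega^1_Y(\log D)_y$.

Write $dg_i/g_i=\sum_j\Gamma_{ij}\,dx_j/x_j$. The matrix $\Gamma$ has entries in $\sO_{Y,y}$, and $w(\det\Gamma)<\eta$ by \eqref{eq:almost}.

Let $w'$ be the monomial valuation in $x_1,\dots,x_l$ with the positive weights $w(x_j)$. We have $w'\leq w$ on $\sO_{Y,y}$, since the valuation ideals of $w'$ in this ring are generated by monomials. Equality holds on the $\theta_I$, which are zero or monomials times units. Hence
\begin{equation}\label{eq:strict}
w'(\det\Gamma)<\eta,\qquad w'(\theta_I)>(a_1+ra_2)\eta\quad\text{for all }I.
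\end{equation}
These inequalities persist if we replace the weights by nearby positive rational numbers. Then $w'$ is a positive multiple of $\ord_E$, for a divisor $E$ on a toroidal modification of $(Y,D)$. The forms $dx_j/x_j$ are still a basis of the logarithmic forms along $E$. The center of $E$ specializes to that of $w$, so $e$ generates $L$ there.

By Cramer's rule, the entries of $\Gamma^{-1}$ have $w'>-\eta$. So every logarithmic $n$-form along $E$ can be written as $\alpha=c\dlog g$ with $w'(c)>-\eta$. Likewise, every logarithmic $r$-form can be written as $\beta=\sum c_I\dlog g_I$ with $w'(c_I)>-r\eta$. By \eqref{eq:strict},
\[
w'(\theta(\alpha,\beta))\geq\min_Iw'(\theta_I)-(a_1+ra_2)\eta>0 .
\]
Thus $\ld(E)<0$, contradicting stability.
\end{proof}

In the following proof, the passage from a filtration to a valuation adapts the standard proof that a Berkovich spectrum is non-empty \cite[\S 1.2]{Ber}. Step 1 is a non-Noetherian counterpart of Kaledin's theorem that Poisson brackets extend to normalizations \cite{Kal}. It is the only place where the Wronskians are used.

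\begin{proof}[Proof of Theorem \ref{thm:filtration}]
Call a filtration $\mu$ \emph{homogeneous} if $\mu(s^j)=j\mu(s)$ for all $s$ and $j\geq1$. We use two standard constructions \cite[\S 1.3.2]{BGR}.

First, $\ol$ is a homogeneous filtration with $\ol\geq\lambda$. It is finite on non-zero elements, because $R$ is reduced and $\lambda$ is linearly bounded. Second, if $\mu$ is homogeneous and $\mu(z)<\infty$, the non-decreasing limit
\[
\mu_z(s):=\lim_{j\to\infty}\big(\mu(z^js)-j\mu(z)\big)
\]
is a homogeneous filtration with $\mu_z\geq\mu$ and $\mu_z(zs)=\mu(z)+\mu_z(s)$.

Since $L$ is very ample, the value $h_0$ of $\Theta$ on a general $m$-tuple in $R_1$ is a non-zero-divisor. Choose a homogeneous non-zero-divisor $h_1$ that vanishes on the complement of the smooth locus of $U$, and put $h:=h_0h_1$. Let $u$ be a non-zero homogeneous multiple of $h$. We have to show that $\ol(u)\geq0$.

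For $\bs\in R_d^{n+1}$ and $\bt\in R_d^{r+1}$, write
\[
\Theta(\bs,\bt):=J_1(\bs)^{a_1}J_2(\bt)^{a_2},\qquad\mu[\bs,\bt]:=a_1\sum_j\mu(s_j)+a_2\sum_j\mu(t_j).
\]
Note that
\begin{equation}\label{eq:homogeneous}
\Theta(z\bs,z\bt)=z^m\,\Theta(\bs,\bt).
\end{equation}
Let $\mathcal N$ be the set of homogeneous filtrations $\mu$ such that $\mu(us)=\ol(u)+\mu(s)$ for all $s$, and
\begin{equation}\label{eq:star}
\mu(\Theta(\bs,\bt))\geq\mu[\bs,\bt]\qquad\text{for all }d\geq1\text{ and all }\bs,\bt .
\end{equation}

\emph{Step 1: the filtration $\mu:=\ol_u$ belongs to $\mathcal N$.} Only \eqref{eq:star} needs proof. We first show that
\begin{equation}\label{eq:half}
\mu(\Theta(\bs,\bt))\geq\ol[\bs,\bt].
\end{equation}
We may assume that all entries of $\bs$ and $\bt$ are non-zero, since otherwise $\Theta(\bs,\bt)=0$. By the definition of $\ol$, every monomial $\bs^\beta$ of degree $\ell$ satisfies
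\[
\lambda(\bs^\beta)\geq\sum_j\lambda(s_j^{\beta_j})\geq\sum_j\beta_j\ol(s_j)-o(\ell),
\]
uniformly in $\beta$. The same holds for $\bt$.

Evaluate $\Psi_{\ell,\ell d}$ by inserting the tuple defining $h_0$ into every factor $\Theta$, the monomials of degree $\ell$ in $\bs$ into every $W_{1,\ell}$, and those in $\bt$ into every $W_{2,\ell}$. By Lemma \ref{lem:monomials}, the result is a non-zero constant times $h_0^{C\ell}\Theta(\bs,\bt)^\kappa$. We have inserted $m\kappa/\ell$ monomials, in which each $s_j$ has total exponent $a_1\kappa$ and each $t_j$ has total exponent $a_2\kappa$. So \eqref{eq:compatible} gives
\[
\lambda\big(h_0^{C\ell}\,\Theta(\bs,\bt)^\kappa\big)\geq\kappa\,\ol[\bs,\bt]-o(\kappa)-O(\ell).
\]
Since $h_0$ divides $u$, replacing $h_0$ by $u$ costs only another $O(\ell)$. As $\mu\geq\lambda$ and $\ell=o(\kappa)$, we obtain
\[
C\ell\,\ol(u)+\kappa\,\mu(\Theta(\bs,\bt))=\mu\big(u^{C\ell}\,\Theta(\bs,\bt)^\kappa\big)\geq\kappa\,\ol[\bs,\bt]-o(\kappa).
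\]
Dividing by $\kappa$ and letting $\ell\to\infty$ proves \eqref{eq:half}.

Now apply \eqref{eq:half} to $(u^j\bs,u^j\bt)$. By \eqref{eq:homogeneous},
\[
\mu(\Theta(\bs,\bt))\geq\ol[u^j\bs,u^j\bt]-jm\,\ol(u).
\]
The right side tends to $\mu[\bs,\bt]$, which proves \eqref{eq:star}.

\emph{Step 2: some $\nu\in\mathcal N$ satisfies $\nu(zs)=\nu(z)+\nu(s)$ for all $z$ and $s$.} The pointwise supremum of a non-empty chain in $\mathcal N$ lies in $\mathcal N$. By Step 1 and Zorn's lemma, $\mathcal N$ has a maximal element $\nu$. If $\nu(z)=\infty$, the equality is automatic. Otherwise $\nu_z\in\mathcal N$: the condition on $u$ passes to the limit, and so does \eqref{eq:star} by \eqref{eq:homogeneous}. Maximality gives $\nu_z=\nu$, and the equality follows.

\emph{Step 3: $\nu$ comes from a valuation of a component.} The homogeneous elements with $\nu=\infty$ span a prime ideal $\mathfrak p\subset R$. Since $\nu(u)=\ol(u)<\infty$, we have $h\notin\mathfrak p$. So $\mathfrak p$ defines a subvariety $Z$ that meets the smooth locus of $U$.

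Suppose that $\dim Z<n$, and take a general point $z\in Z$. For large $d$ there is an $\bs\in R_d^{n+1}$ such that $s_0(z)\neq0$, the ratios $s_j/s_0$ are local coordinates at $z$, and $s_1\in\mathfrak p$. There is also a $\bt\in R_d^{r+1}$ with $J_2(\bt)(z)\neq0$. Then $\Theta(\bs,\bt)\notin\mathfrak p$ but $\nu[\bs,\bt]=\infty$, which contradicts \eqref{eq:star}.

Hence $Z$ is a component of the fiber. For $s,t\notin\mathfrak p$ of equal degree, $w(s/t):=\nu(s)-\nu(t)$ defines a real valuation of $\bC(Z)$, trivial on $\bC$.

\emph{Step 4: conclusion.} Choose $e\in R_1$ with $\nu(e)$ minimal. Then $e\notin\mathfrak p$, and $w\geq0$ on the coordinate ring of $Z\cap\{e\neq0\}$. So $e$ generates $L$ at the center of $w$.

Given tuples $g$ and $g'$ as in Lemma \ref{lem:valuation}, write $g_j=s_j/s_0$ and $g'_j=t_j/t_0$ with all $s_j,t_j\in R_d\setminus\mathfrak p$. On $Z$ we have $J_1(\bs)=s_0\cdots s_n\,\tau_1(\dlog g)$, and similarly for $J_2(\bt)$. Therefore, by \eqref{eq:star},
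\[
w\big(\theta(\dlog g,\dlog g')\big)=\nu(\Theta(\bs,\bt))-\nu[\bs,\bt]-\nu(e)\geq-\nu(e).
\]
Lemma \ref{lem:valuation} gives $\nu(e)\geq0$. As $R_1$ generates $R$, it follows that $\nu\geq0$ on $R$. In particular, $\ol(u)=\nu(u)\geq0$.
\end{proof}

\end{document}
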